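\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\CC}{\mathbb{C}^2}
\newcommand{\cont}{\mathcal{C}}
\newcommand{\R}{\mathcal{R}}
\newcommand\hR[1]{\widehat{#1}_{\operatorname{rat}}}

\begin{document}
\title[Rational hulls of fibered sets]{An elementary proof of the Anderson--Gupta--Stout theorem on rational hulls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anderson, Gupta and Stout showed that the rational hull and the rational algebra of a fibered compact set in $\CC$ can be studied one fiber at a time. This note proves their theorem with a partition of unity and one explicit rational function, without measures, the theory of uniform algebras, or function theory on analytic curves. We then recover the rational hull of Rudin's Klein bottle. An example shows that the components in the theorem must be understood as irreducible components.
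\end{abstract}
\maketitle

\section{Introduction}\label{sec_intro}

Totally real Klein bottles exist in $\CC$, as Rudin \cite{Ru81} showed by writing one down. By theorems of Duval and Sibony \cite{DuSi95} and of Shevchishin \cite{Sh09}, none of them is rationally convex. The polynomial hull of Rudin's surface has interior points \cite{An12}, but Anderson, Gupta and Stout \cite{AGS} found that its rational hull adds only an annulus to the surface. They deduced this from a general theorem on fibered sets, and our purpose is to give a simpler proof of that theorem.

Let $X\subset\CC$ be compact. The \emph{rational hull} of $X$ is the compact set
\[
  \hR X=\bigcap_{Q\in\C[z,w]}Q^{-1}(Q(X)).
\]
Thus a point lies outside $\hR X$ exactly when some polynomial vanishes at that point and nowhere on $X$. One calls $X$ \emph{rationally convex} if $\hR X=X$. We call a quotient $N/Q$ of polynomials \emph{admissible} if $Q$ has no zeros on $X$. The \emph{rational algebra} $\R(X)$ is the closure of the admissible functions in $\cont(X)$, and the same notation is used for compact sets in $\C$. If $F$ is entire and the curve $V=\{F=0\}$ misses $X$, then $\R_V(X)$ stands for the closure in $\cont(X)$ of the functions $G/F^m$ with $G$ entire and $m\in\mathbb N$. The fibers of a rational function $f=p/q$, written in lowest terms, are the sets $f^{-1}(t)=\{p=tq\}$.

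\begin{theorem}[Anderson--Gupta--Stout]\label{thm_main}
Let $X\subset\CC$ be compact, let $V=\{F=0\}$ be an analytic curve disjoint from $X$, and let $f$ be a nonconstant rational function without poles on $X$. Put $\Gamma=f(X)$ and assume that $\R(\Gamma)=\cont(\Gamma)$. For $t\in\Gamma$, put $X_t=X\cap f^{-1}(t)$, and let $\Omega_t$ be the union of those components of the curve $f^{-1}(t)\setminus X_t$ that are bounded and disjoint from $V$. Then
\begin{equation}\label{eq_hull}
  \hR X\subseteq X\cup\bigcup_{t\in\Gamma}\Omega_t
\end{equation}
and
\begin{equation}\label{eq_alg}
  \R(X)\supseteq\{\psi\in\cont(X):\psi|X_t\in\R_V(X_t)\ \text{for every}\ t\in\Gamma\}.
\end{equation}
Consequently, if $\R_V(X_t)=\cont(X_t)$ for every $t\in\Gamma$, then $\R(X)=\cont(X)$ and $X$ is rationally convex.
\end{theorem}

Two conventions are left implicit in \cite{AGS}. The first is that $f$ is nonconstant, so that its fibers are curves. The second concerns the word \emph{component}. It must mean irreducible component, that is, the closure in $f^{-1}(t)\setminus X_t$ of a connected component of its smooth part. When the fiber is smooth off $X$, these are just the connected components. In general, \eqref{eq_hull} is false for connected components, as we show in Section~\ref{sec_other}.

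The only earlier proof known to us is the one in \cite{AGS}. For \eqref{eq_hull}, it localizes to a fiber with a representing measure. It then applies the description of polynomial hulls of compact subsets of a possibly singular analytic curve twice, once in $\CC$ and once after a lift to $\C^3$. That description is a form of Runge's theorem on such curves (see \cite{BeSt49,Si14}). For \eqref{eq_alg}, it uses extreme annihilating measures, hence the Hahn--Banach and Krein--Milman theorems, and the fact that the restriction of a uniform algebra to a peak set is closed.

We need none of these results. Instead of separating points from $X$, we show by an open-and-closed argument that \emph{$\hR X\setminus X$ is a union of whole components}. Since $\hR X$ is compact and misses $V$, these components are automatically bounded and disjoint from $V$. The model is the following argument for $X\subset\C$. A point $x\in\hR X\setminus X$ cannot be a limit of points $s\notin\hR X$, because the functions $1/(z-s)$ would stay bounded on $X$ and blow up at $x$. On a fiber of $f$, a $2\times2$ determinant supplies the replacement for $1/(z-s)$, at smooth and singular points alike.

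Several ingredients are borrowed. The fiber estimate \eqref{eq_fiber}, and the idea of obtaining it from functions of $f$ that peak on the fiber, come from \cite{AGS}; we only dispense with the measure. The partition of unity is the classical argument for Shilov's decomposition of a function algebra, the forerunner of Bishop's theorem \cite{Bi61}. The one-variable model is the familiar argument about boundary points of a spectrum. At a smooth point, our replacement for $1/(z-s)$ restricts to the classical Cauchy kernel of a plane algebraic curve; see \cite{FFW} for the role of Cauchy kernels in Runge approximation. What we add is an admissible formula for this kernel, valid also near singular points, and its use in proving \eqref{eq_hull}.

\section{Proof of Theorem~\ref{thm_main}}\label{sec_proof}

Write $Y=\hR X$, and let $\|\cdot\|_S$ denote the supremum norm on $S$. We start with two immediate consequences of the definitions.

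First, if $k=N/Q$ is admissible and $x\in Y$, then $Q(x)\ne0$, and $N-k(x)Q$ vanishes at $x$, hence somewhere on $X$. Therefore $k(Y)=k(X)$. In particular, $f(Y)=\Gamma$.

Second, the Taylor polynomials of $F$ about a point of $V$ vanish at that point, and those of high order have no zeros on $X$. Therefore $Y\cap V=\emptyset$. Taylor approximation also shows that $G/F^m\in\R(X)$ for every entire $G$.

\begin{proof}[Proof of Theorem~\ref{thm_main}]
\emph{Step 1: Cutting off.} Let $\chi\in\cont(\Gamma)=\R(\Gamma)$. Then $\chi\circ f$ is a uniform limit on $Y$ of admissible functions $r\circ f$, with $r$ rational and without poles on $\Gamma$. So $\chi\circ f\in\R(X)$, and $\|(\chi\circ f)k\|_Y=\|(\chi\circ f)k\|_X$ for every admissible $k$. Taking $\chi(\tau)=\max(0,1-n|\tau-t|)$ and letting $n\to\infty$, we get
\begin{equation}\label{eq_fiber}
  |k(x)|\le\|k\|_{X_t}\qquad(k\ \text{admissible},\ x\in Y,\ f(x)=t).
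\end{equation}

Now let $\psi$ belong to the right side of \eqref{eq_alg}, and let $\varepsilon>0$. For each $t\in\Gamma$ there is a $\psi_t\in\R(X)$, of the form $G/F^m$, with $|\psi-\psi_t|<\varepsilon$ on $X_t$. The set
\[
  O_t=\Gamma\setminus f\big(\{x\in X:|\psi(x)-\psi_t(x)|\ge\varepsilon\}\big)
\]
is open in $\Gamma$ and contains $t$. Take a partition of unity $\{\chi_j\}$ on $\Gamma$ subordinate to a finite subcover $\{O_{t_j}\}$. Then $\sum_j(\chi_j\circ f)\psi_{t_j}$ lies in $\R(X)$ and is within $\varepsilon$ of $\psi$ on $X$. This proves \eqref{eq_alg}.

\smallskip
\emph{Step 2: The hull spreads along the fiber.} Fix $t\in\Gamma$, and put $C=f^{-1}(t)$ and $Z=(Y\cap C)\setminus X$. Write $C=\{P=0\}$, where the polynomial $P$ has no repeated factors. After a linear change of coordinates, we may assume that $P$ is monic in $w$.

Consider any point of $Z$, and translate it to the origin. Then $P(0,w)=w^\ell U_0(w)$ with $\ell\ge1$ and $U_0(0)\ne0$. By continuity of roots, for small $s$ the polynomial $P(s,w)$ is a product of monic polynomials $W_s(w)$ and $U_s(w)$, where $W_s$ has degree $\ell$, and $W_s\to w^\ell$ and $U_s\to U_0$ as $s\to0$. Hence
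\begin{equation}\label{eq_P}
  P=(z-s)B_s+W_sU_s,
\end{equation}
where $B_s=(P(z,w)-P(s,w))/(z-s)$ is a polynomial in $z$, $w$ and $s$. We claim that
\begin{equation}\label{eq_claim}
  \text{for all small $s\neq0$, some root $c$ of $W_s$ satisfies $(s,c)\in Y$.}
\end{equation}

Suppose that this fails along a sequence $s\to0$. For such an $s$ and each root $c$ of $W_s$, counted with multiplicity, choose a polynomial that vanishes at $(s,c)$ and nowhere on $X$. Let $Q$ be their product. Since $W_s(w)$ divides $Q(s,w)$, there are polynomials $Q_1$ and $Q_2$ with
\begin{equation}\label{eq_Q}
  Q=(z-s)Q_1+W_sQ_2.
\end{equation}
The function
\[
  k_s=\frac{U_sQ_1-B_sQ_2}{Q}
\]
is admissible, and \eqref{eq_P} and \eqref{eq_Q} give
\[
  (z-s)k_s=U_s-P\,\frac{Q_2}{Q},\qquad W_sk_s=-B_s+P\,\frac{Q_1}{Q}.
\]
On $Y\cap C$ the terms containing $P$ vanish. Therefore
\[
  |k_s(0,0)|=\frac{|U_s(0)|}{|s|},\qquad\text{and}\qquad
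  |k_s|=\frac{|U_s|+|B_s|}{|z-s|+|W_s|}\quad\text{on}\ X_t.
\]
As $s\to0$, the first quotient tends to infinity. The second stays bounded on $X_t$: its numerator is bounded, and its denominator converges uniformly to $|z|+|w|^\ell$, which has no zeros on $X$. This contradicts \eqref{eq_fiber}, so \eqref{eq_claim} holds.

\smallskip
\emph{Step 3: Conclusion.} The set $E=\{P=\partial P/\partial w=0\}$ is finite, because $P$ is monic in $w$ and has no repeated factors. At a point of $Z\setminus E$ we have $\ell=1$, and $C$ is locally a graph over the $z$-axis. So \eqref{eq_claim} says that $Z\setminus E$ is open in $C\setminus(X\cup E)$. It is also closed there, since $Y$ is closed. If $D$ is a component of $C\setminus X_t$, then $D\setminus E$ is connected and dense in $D$. It follows that $D\subset Y$ whenever $D$ meets $Z\setminus E$.

Let $x\in Z$. By \eqref{eq_claim}, $x$ is a limit of points of $Z\setminus E$. The components are locally finite and closed in $C\setminus X_t$, so some component $D$ contains $x$ and meets $Z\setminus E$. Then $D\subset Y$, so $D$ is bounded and misses $V$. Thus $x\in\Omega_t$, which proves \eqref{eq_hull}.

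Finally, if $\R_V(X_t)=\cont(X_t)$ for all $t$, then $\R(X)=\cont(X)$ by \eqref{eq_alg}. Rational convexity follows as usual. Given $(z_0,w_0)\notin X$, solve $(z-z_0)\psi_1+(w-w_0)\psi_2=1$ in $\cont(X)$, and approximate $\psi_j$ by an admissible $k_j$. Then $1-(z-z_0)k_1-(w-w_0)k_2$ is small on $X$ and equals $1$ at $(z_0,w_0)$, so $(z_0,w_0)\notin Y$.
\end{proof}

\section{Rudin's Klein bottle}\label{sec_klein}

For completeness we derive the main application, following the computation in \cite[Section 3]{AGS}. Fix $0<b<a$, put $g(\phi)=a+b\cos\phi$ and $h(\phi)=\sin\phi+i\sin2\phi$, and consider the loops
\[
  \gamma_\phi(\theta)=\big(e^{2i\theta}g(\phi)^2,\ e^{i\theta}g(\phi)h(\phi)\big),\qquad 0\le\theta\le2\pi.
\]
Rudin's Klein bottle $K$ is the union of their images. Since $\gamma_{-\phi}(\theta)=\gamma_\phi(\theta+\pi)$, it is enough to take $0\le\phi\le\pi$. Let
\[
  A=\{(z,0):(a-b)^2\le|z|\le(a+b)^2\}.
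\]
The loops $\gamma_0$ and $\gamma_\pi$ run twice around the two circles that form $\partial A$.

\begin{theorem}[Anderson--Gupta--Stout]\label{thm_klein}
We have $\hR K=K\cup A$. A function $\psi\in\cont(K)$ belongs to $\R(K)$ if and only if $\psi|\partial A$ has a continuous extension to $A$ that is holomorphic on $A\setminus\partial A$.
\end{theorem}

\begin{proof}
Let $Q$ be a polynomial without zeros on $K$. The winding number of $Q\circ\gamma_\phi$ about $0$ does not depend on $\phi$. So $Q$ has the same winding number on both circles of $\partial A$, and by the argument principle it has no zeros on $A$. Thus $A\subset\hR K$. By the maximum principle, every $\psi\in\R(K)$ has the stated extension.

For the opposite inclusions, take $f=w^2/z$ and $F=z$ in Theorem~\ref{thm_main}. Since $f\circ\gamma_\phi\equiv h(\phi)^2$, the set $\Gamma$ has area zero. The Hartogs--Rosenthal theorem \cite{HaRo31} states that $\R(\Gamma)=\cont(\Gamma)$ for every compact $\Gamma\subset\C$ of area zero.

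For $0<\phi<\pi$, the number $h(\phi)=(1+2i\cos\phi)\sin\phi$ has positive real part, so $h(\phi)^2$ is nonzero and determines $\phi$. Hence, for $t\in\Gamma\setminus\{0\}$, the set $K_t$ is a single circle $|w|=\mathrm{const}$ on the parabola $z=w^2/t$. The disc inside this circle meets $V$ at the origin, so $\Omega_t=\emptyset$. Also, $\R_V(K_t)$ contains $w$ and $1/w=w/(tz)$, so it equals $\cont(K_t)$.

The fiber over $0$ is the line $w=0$, and $K_0=\partial A$. So $\Omega_0=A\setminus\partial A$. The algebra $\R_V(K_0)$ contains the Laurent polynomials in $z$, and these approximate every continuous function on $A$ that is holomorphic inside. Both assertions now follow from \eqref{eq_hull} and \eqref{eq_alg}.
\end{proof}

\section{Another example}\label{sec_other}

We show that \eqref{eq_hull} can fail if $\Omega_t$ is formed from connected components. Nothing above depends on this section. Let
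\[
  \Phi(z,w)=(u,v)=(w,\,1-w-z^2),\qquad f=uv=w(1-w-z^2).
\]
The map $\Phi$ is proper. Over the bidisc $|u|,|v|\le\frac13$ it has the two inverse branches $\sigma_\pm(u,v)=(\pm\sqrt{1-u-v},\,u)$, with the principal square root. Put
\begin{align*}
  M&=\{(u,v):|uv|=\tfrac19,\ |u|\le2,\ |v|\le2\},\\
  S_-&=\{(u,\bar u):|u|\le\tfrac13\},\\
  S_+&=\{(u,r\bar u):|u|=\tfrac13,\ 0\le r\le1\},
\end{align*}
and let $X=\Phi^{-1}(M)\cup\sigma_-(S_-)\cup\sigma_+(S_+)$. Then $\Gamma=\{|t|=\frac19\}\cup[0,\frac19]$ has area zero, so the hypotheses of Theorem~\ref{thm_main} hold with $V=\{f=1\}$.

The line $w=0$ lies in $f^{-1}(0)$ and meets $X$ only at $(-1,0)$. So $(1,0)\notin X$, and the connected component of $f^{-1}(0)\setminus X_0$ through $(1,0)$ is unbounded. We show that nevertheless $(1,0)\in\hR X$.

Let $Q$ be a polynomial without zeros on $X$. For a loop $\gamma$ in the torus $T=\{|u|=|v|=\frac13\}\subset M$, let $n_\pm(\gamma)$ be the winding number of $Q\circ\sigma_\pm\circ\gamma$ about $0$. The loops
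\[
  \theta\mapsto(u,v)=\Big(\frac{e^{i\theta}}{9v},\,v\Big),\qquad v=1-\tfrac23e^{i\tau},\quad 0\le\tau\le2\pi,
\]
form a homotopy in $M$ from $\alpha(\theta)=\frac13(e^{i\theta},1)$ to itself. Along this homotopy $|u|\le\frac13<|1-v|$. So $z^2=1-u-v$ never vanishes, and it winds once about $0$ as $\tau$ goes from $0$ to $2\pi$. The homotopy therefore lifts to one in $\Phi^{-1}(M)$ from $\sigma_+\circ\alpha$ to $\sigma_-\circ\alpha$, and $n_+(\alpha)=n_-(\alpha)$. Exchanging $u$ and $v$ gives the same equality for the loop $\frac13(1,e^{i\theta})$. These two loops generate $H_1(T)$, so $n_+=n_-$.

The loop $\delta(\theta)=\frac13(e^{i\theta},e^{-i\theta})$ bounds the disc $S_-$, so $n_+(\delta)=n_-(\delta)=0$. The cylinder $\sigma_+(S_+)$ joins $\sigma_+\circ\delta$ to the boundary of the analytic disc $u\mapsto\sigma_+(u,0)$, $|u|\le\frac13$. By the argument principle, $Q$ has no zeros on this disc. Hence the disc, including its center $(1,0)$, lies in $\hR X$. The open disc is a bounded irreducible component of $f^{-1}(0)\setminus X_0$, in agreement with Theorem~\ref{thm_main}.

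\end{document}
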